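\documentclass[11pt,a4paper]{article}
\usepackage[left=20mm,right=20mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Nonlinear Lagrangian multiforms and spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which dispersion relations can underlie a nonlinear Lagrangian $k$-form with $k\geq3$. We show that a consistent $k$-dimensional system, expanded about a constant solution, is formally linearisable unless its dispersion variety has a branch from a short list. If every branch carries at least three independent additional flows, two possibilities remain, and both are governed by curves. The branch is a difference of two curves, up to a linear factor, as for the Kadomtsev--Petviashvili (KP) equation, or it is swept out by a one-parameter family of affine spaces, as for the self-dual Yang--Mills equations. For a branch that interacts with itself, one additional flow is enough. For a simple branch of the first kind with $k=3$, the multi-wave solutions then obey the residue recursion of the KP solitons. We also show that a factorised closure relation implies consistency, and we give nonlinear Lagrangian 4- and 5-forms.
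\end{abstract}

\section{Introduction}

In the theory of Lagrangian multiforms, introduced by Lobb and Nijhoff \cite{LN}, the Lagrangian of a field theory in $k$ dimensions is replaced by a $k$-form $\mathsf L$ on a space of dimension $N>k$. The equations of motion are $\delta\mathsf{dL}=0$ \cite{SV,SNC}, and the closure relation $\mathsf{dL}=0$ is required to hold on their solutions. These equations are overdetermined, and the hope behind the theory is that their compatibility singles out the integrable systems.

Sleigh, Nijhoff and Caudrelier \cite{SNC} used Noether's theorem to construct multiforms with $N=k+1$ and
\begin{equation}\label{AB}
\mathsf{dL}=(A\cdot B)\,\mathsf dx_1\wedge\ldots\wedge\mathsf dx_{k+1}.
\end{equation}
Here $A$ and $B$ have as many components as the field, and the equations of motion are $A=B=0$. Every Lagrangian fits into such a multiform if the additional flow is allowed to be trivial. Non-trivial examples are plentiful for $k\leq2$ and scarce beyond that. The first continuous 3-form, for the KP equation, was found in \cite{SNC}. It was followed by 3-forms for the KP hierarchy \cite{SNC2} and the Darboux system \cite{Nij}, and integrable hierarchies in any dimension are conjectured to have such a description \cite{PV}.

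This paper concerns the opposite direction. We ask what a non-trivial multiform with $k\geq3$ forces upon the equations, and whether KP is one example among many unrelated ones. The answer is given in terms of the dispersion variety, the set of wave vectors of the plane waves of the linearised equations. Its branches have dimension $k-1$. A branch that spans an affine space of dimension $k+j$ carries $j$ independent additional flows; the other flows act on its waves as translations and rescalings.

Theorem \ref{main} shows that, if $j\geq3$ on every branch, a consistent system is linearisable or has a branch of one of the forms
\begin{equation}\label{twoforms}
\{\gamma(\lambda)-\tilde\gamma(\mu)\}+H,\qquad\qquad\bigcup_\lambda\Pi_\lambda .
\end{equation}
Here $\gamma$ and $\tilde\gamma$ are curves, $H$ is a fixed linear space, and the $\Pi_\lambda$ form a one-parameter family of affine spaces. Thus a spectral parameter appears although no Lax pair has been assumed. There is no restriction on the order of the equations or on the number of fields. Theorem \ref{self} reaches the same two forms from $j\geq1$ for a branch that interacts with itself, and it identifies the interaction in the basic case with that of KP. In both forms there are at most two dispersive directions (Corollary \ref{hess}).

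\begin{remark}
We consider autonomous systems expanded about a constant solution, and linearisation is meant in the sense of formal power series. The Lagrangian is used only to obtain consistency (Proposition \ref{closure}). The other results therefore hold for non-variational hierarchies as well.
\end{remark}

The closest earlier work is that of Zakharov and Schulman \cite{ZS1,ZS2}. They showed that an additional integral of a Hamiltonian wave system requires either a vanishing amplitude or a degenerate dispersion law. They found the degenerate laws given by the first form in \eqref{twoforms}, and obtained non-degeneracy results for higher processes and dimensions. The idea of reading integrability from resonances is theirs. Further degenerate laws, and their relation to the web geometry of \cite{BB}, are studied in \cite{Balk,BF}. Our linearisation step is a normal form argument in the symbolic representation, as in \cite{ZS2,MN}. Our use of cubic terms resembles the consistency tests for factorisation of tree amplitudes \cite{BC}. For dispersionless systems, the relation between Lax pairs and characteristic varieties is developed in \cite{CK,FK}. We know of no earlier classification for continuous multiforms of degree $k\geq3$.

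Section \ref{prelim} sets up consistent systems and their resonances. Section \ref{results} contains the main theorems and three examples. The geometry of resonances is worked out in Appendix \ref{app}.

\section{Consistent systems and resonances}\label{prelim}

We work over $\C$. A property holds at a \emph{general} point if it holds outside a proper subvariety. The commutative algebra that we use can be found in \cite{Eis}.

\subsection{The dispersion variety}

Let $u=(u^1,\ldots,u^m)^T$ depend on $x_1,\ldots,x_N$. We consider a system of $l$ equations
\begin{equation}\label{system}
F=F_1+F_2+F_3+\ldots=0,\qquad F_1=a(\partial)u .
\end{equation}
The components of $F_d$ are differential polynomials with constant coefficients, homogeneous of degree $d$ in $u$, and the sum is formal. The $l\times m$ matrix $a$ has entries in $S=\C[\xi_1,\ldots,\xi_N]$. The $S$-module
\[
M=S^m/S^la
\]
consists of the linear differential expressions modulo the linearised equations. Its support is the \textbf{dispersion variety}
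\[
X=\{p\in\C^N:\ker a(p)\neq0\}.
\]
For $w\in\ker a(p)$, the plane wave $we^{p\cdot x}$ with \emph{polarisation} $w$ solves $F_1=0$. A \textbf{branch} is an irreducible component of $X$ of maximal dimension.

We call the system \textbf{$k$-dimensional} if $M$ is Cohen--Macaulay and all components of $X$ have dimension $n=k-1$. A determined system in $k$ variables, with non-constant $\det a$, has this property.

We call the system \textbf{consistent} if every identity among the linearised equations extends to an identity among the full equations. That is, for each row $\sigma\in S^l$ with $\sigma a=0$ there is a total differential operator $\tilde\sigma=\sigma(\partial)+O(u)$ such that $\tilde\sigma F=0$ identically. This says that cross-differentiation produces no new equations.

An \emph{equivalence} consists of a differential substitution $u\mapsto u+O(u^2)$ and the application to $F$ of a matrix total differential operator $1+O(u)$. Both are formal series in $u$ whose terms have finite order and constant coefficients. Equivalences preserve consistency. A system is \textbf{linearisable} if it is equivalent to $F_1=0$.

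\subsection{Closure and consistency}

The compatibility of multiform equations is usually checked case by case, as in \cite{FV}. For multiforms of the type \eqref{AB}, both of our hypotheses follow from a dimension count.

\begin{proposition}\label{closure}
Let $\mathsf L$ satisfy \eqref{AB}, where $A$ and $B$ each have $m$ components and $F=(A,B)$ is of the form \eqref{system}. If $X$ is non-empty and $\dim X\leq k-1$, then the system $A=B=0$ is consistent and $k$-dimensional. If the $2m$ linearised equations are linearly independent, this system is equivalent to $\delta\mathsf{dL}=0$.
\end{proposition}

\begin{proof}
The Euler operator annihilates the divergence $A\cdot B$. In terms of adjoint Fr\'echet derivatives \cite{Olver}, this reads
\begin{equation}\label{noether}
\D_B^*(A)+\D_A^*(B)=0 .
\end{equation}
Let $\alpha(\partial)u$ and $\beta(\partial)u$ be the linear parts of $A$ and $B$, and put $\sigma=(\beta(-\xi)^T,\ \alpha(-\xi)^T)$. The linear part of \eqref{noether} shows that
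\[
0\longrightarrow S^m\overset{\sigma}{\longrightarrow}S^{2m}\overset{a}{\longrightarrow}S^m
\]
is a complex. Both maps have rank $m$. Their $m\times m$ minors define $-X$ and $X$, which have codimension at least two. The Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{Eis} states that a finite free complex over $S$ is exact if the ranks add up and the degeneracy locus of the $i$th map has codimension at least $i$. So the complex is a resolution of $M$.

The rows of $\sigma$ therefore generate all identities among the linearised equations, and \eqref{noether} extends them. The module $M$ has projective dimension at most two and codimension at least two, so it is Cohen--Macaulay of pure codimension two.

Finally, $\delta\mathsf{dL}=0$ means that $(\partial A/\partial u^i_I)\cdot B+(\partial B/\partial u^i_I)\cdot A=0$ for all jet coordinates $u^i_I$. If the linear parts are independent, then $2m$ of these equations have a coefficient matrix that is invertible at $u=0$.
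\end{proof}

\subsection{Resonances}

Let $Y\subset\C^N$ be an irreducible variety of dimension $n\geq2$. The translations that preserve $Y$ form a linear space $H(Y)$. We say that $Y$ is
\begin{itemize}
\item \textbf{planar} if it lies in an affine space of dimension $n+1$;
\item \textbf{ruled} if a general point of $Y$ lies on an affine space of dimension $n-1$ contained in $Y$;
\item \textbf{twisted} if it is neither planar nor ruled;
\item \textbf{of KP type} if it is the closure of $C-C'+H$, where $C,C'$ are irreducible curves and $H$ is a linear space of dimension $n-2$.
\end{itemize}
A twisted variety has $\dim H(Y)\leq n-2$.

Waves with vectors $p_1,\ldots,p_d\in X$ are in resonance if their sum lies in $X$. We write $R_d\subset X^d$ for the set of such tuples. If $X$ has codimension at least two, one expects the same of $R_d$ in $X^d$. The next proposition describes the exceptions.

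\begin{proposition}\label{geom}
Let $X_1,\ldots,X_d$ be twisted varieties of dimension $n$, where $d\geq2$. Let $R\subset X_1\times\ldots\times X_d$ be the set on which $p_1+\ldots+p_d$ lies in a given variety of dimension at most $n$.
\begin{enumerate}
\item[(a)] The codimension of $R$ is at least one, and at least two if $d\geq3$. If $d=2$ and $Z\subset R$ is an irreducible divisor of $X_1\times X_2$, then each of $p_1$, $p_2$ and $p_3=-p_1-p_2$ maps $Z$ onto a set of dimension $n$.
\end{enumerate}
Let $X_3$ be the closure of $p_3(Z)$, and suppose that it is also twisted. Call $Z$ \textbf{split} if, for some $i\neq j$, the distribution $\ker dp_i+\ker dp_j$ on $Z$ is integrable.
\begin{enumerate}
\item[(b)] The three spaces $H(X_i)$ are equal to one space $H$ of dimension $n-2$. If $Z$ is not split, each $X_i$ lies in an affine space of dimension $n+3$. If $Z$ is split, there are irreducible curves $C_1,C_2,C_3\subset\C^N/H$ such that, modulo $H$, $Z$ is the closure of
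\[
\{(p_1,p_2,p_3)=(c_2-c_3,\ c_3-c_1,\ c_1-c_2):c_i\in C_i\}.
\]
\item[(c)] If $Z$ is split and $X_1=X_2=-X_3$, then $C_1=C_2=C_3$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. The distribution in the definition has corank one. It is integrable exactly when $Z$, viewed in $X_i\times X_j$, locally contains the product of its two fibres through a general point.

\section{Spectral curves from multidimensional consistency}\label{results}

\begin{theorem}\label{main}
Let $F=0$ be a consistent $k$-dimensional system, with $k\geq3$, that is not linearisable. Then it has a branch $Y$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $Y$ is ruled;
\item[(ii)] $Y$ is of KP type, with $C=C'$ if $X$ is irreducible;
\item[(iii)] $Y$ is planar;
\item[(iv)] $\dim H(Y)=k-3$ and $Y$ lies in an affine space of dimension $k+2$.
\end{enumerate}
In particular, (i) or (ii) holds if every branch spans an affine space of dimension at least $k+3$.
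\end{theorem}

The link between nonlinear terms and resonances is the following lemma.

\begin{lemma}\label{remove}
Let $F=F_1+F_d+F_{d+1}+\ldots$ be consistent and $k$-dimensional. If $R_d$ has codimension at least two in $X^d$, then $F_d$ can be removed by an equivalence that changes only terms of degree $d$ and higher.
\end{lemma}

\begin{proof}
Let $I$ be the differential ideal generated by $F_1$. The differential polynomials of degree $d$ modulo $I$ form $\Sym^dM$. This is a direct summand of $M_d=M\otimes_\C\ldots\otimes_\C M$, on which $f\in S$ acts as multiplication by $f(p_1+\ldots+p_d)$.

We first show that $\Ext^1_S(M,M_d)=0$. As a module over $S^{\otimes d}$, $M_d$ is Cohen--Macaulay with support $X^d$. By prime avoidance there is an $f\in\Ann M$ such that $f(\sum p_i)$ vanishes on no component of $X^d$. Since $R_d$ has codimension at least two, there is also a $g\in\Ann M$ such that $g(\sum p_i)$ vanishes on no component of the zero set of $f(\sum p_i)$ in $X^d$. Cohen--Macaulay modules have no embedded components, so $f$ acts injectively on $M_d$ and $g$ acts injectively on $M_d/fM_d$. Both annihilate $M$, and therefore
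\[
\Ext^1_S(M,M_d)\cong\Hom_S(M,M_d/fM_d)=0 .
\]

If $\sigma a=0$, the part of degree $d$ of the identity $\tilde\sigma F=0$ shows that $\sigma(\partial)F_d\in I$. Hence $F_d$ defines a homomorphism from $S^la\subset S^m$ to $\Sym^dM$. By the vanishing of $\Ext^1$, it extends to $S^m$. This means that
\[
F_d=a(\partial)\Phi+\tau F_1
\]
for a vector $\Phi$ of differential polynomials of degree $d$ and an operator $\tau$ of degree $d-1$ in $u$. We substitute $u\mapsto u-\Phi$ and apply $1-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that every branch is twisted. By Proposition \ref{geom}(a), $R_d$ has codimension at least two for all $d\geq3$. If the same were true of $R_2$, Lemma \ref{remove} would remove $F_2,F_3,\ldots$ in turn. The composite of these equivalences is well defined degree by degree, so the system would be linearisable.

Hence $R_2$ contains an irreducible divisor of a product of two branches. By Proposition \ref{geom}(a), the sums of its pairs are dense in a branch. Parts (b) and (c) now give (ii) or (iv).
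\end{proof}

\begin{remark}
The proof shows that a consistent $k$-dimensional system with twisted branches and no quadratic terms is linearisable. This fails for $k=2$, where $p_1+p_2=0$ can be a divisor in $X^3$. The sine-Gordon and AKNS multiforms of \cite{SNC} have no quadratic terms in their equations.
\end{remark}

Near a general point, and in suitable linear coordinates, a branch is given by dispersion laws $\xi_j=\omega_j(\xi_1,\ldots,\xi_{k-1})$ for $j=k,\ldots,N$.

\begin{corollary}\label{hess}
Consider a consistent $k$-dimensional system whose dispersion variety is irreducible and not planar. If one of its dispersion laws has a Hessian of rank at least three, then the system is linearisable.
\end{corollary}

\begin{proof}
In case (i) each Hessian vanishes on a hyperplane. In cases (ii) and (iv) each Hessian has a kernel of dimension at least $k-3$. Either way its rank is at most two.
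\end{proof}

The Schr\"odinger and massive Klein--Gordon dispersion laws in $3+1$ dimensions have rank three. The massless law in $3+1$ dimensions has rank two, and it occurs in Section \ref{sdym}.

\subsection{Self-interacting branches}

We now study a single twisted branch $Y$ of a consistent system with $\dim X=n=k-1\geq2$. The other components of $X$ are arbitrary, and $M$ need not be Cohen--Macaulay. We work on a smooth open subset $U\subset Y$ over which the polarisations form a vector bundle.

Given $d$ plane waves $(w_i,p_i)$ on $Y$ and commuting parameters with $t_i^2=0$, we look for a solution
\[
u=\sum_{\emptyset\neq J\subset\{1,\ldots,d\}}G_J\,e^{p_J\cdot x}\prod_{i\in J}t_i,\qquad p_J=\sum_{i\in J}p_i,\qquad G_{\{i\}}=w_i .
\]
The equations take the form
\begin{equation}\label{recursion}
a(p_J)G_J=\Lambda_J .
\end{equation}
Here $\Lambda_J$ is a sum over the partitions of $J$ into at least two blocks. Each term is multilinear in the coefficients of the blocks and polynomial in their wave vectors.

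Suppose that \eqref{recursion} holds for all proper subsets of $J$. Consistency then gives $\sigma(p_J)\Lambda_J=0$ whenever $\sigma a=0$. Outside $X$, a free resolution of $M$ is locally split exact. So if $p_J\notin X$, equation \eqref{recursion} has a unique solution, obtained by applying a regular left inverse of $a$. By Proposition \ref{geom}(a), this defines symmetric rational functions $G_d(w_1,p_1;\ldots;w_d,p_d)$ on $U^d$, multilinear in the $w_i$. For a linearisable system they are polynomials.

Let $P\subset R_2$ be the closure of the polar divisor of $G_2$ in $U^2$. Let $Z$ be a component of $P$ on which $p_1+p_2\in Y$. Let $f$ be a local equation of $Z$ and $j\geq1$ the order of the pole. By \eqref{recursion},
\[
w=(f^jG_2)|_Z
\]
is a polarisation at $p_1+p_2$. It describes the wave created by the resonance.

We call $Y$ \textbf{self-interacting} if, for some such $Z$, the created wave resonates in its turn. Precisely, for a general point of $Z$ and some polarisations, we require that $G_2(w,p_1+p_2;w_3,p_3)$ has a pole in $p_3$ along a divisor on which $p_1+p_2+p_3\in Y$. If the space of polarisations is one-dimensional, the existence of $Z$ already implies this.

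\begin{lemma}\label{residue}
For $d\geq2$, the function $f^jG_d$ is regular at a general point of $Z\times Y^{d-2}$. Its restriction to this divisor is $G_{d-1}(w,p_1+p_2;w_3,p_3;\ldots;w_d,p_d)$.
\end{lemma}

\begin{proof}
By Proposition \ref{geom}(a), the only sum $p_J$ with $|J|\geq2$ that lies in $X$ at such a point is $p_1+p_2$. Each term of \eqref{recursion} has at most one block containing both $1$ and $2$, and the other terms are regular. We multiply by $f^j$, restrict to $f=0$ and use induction on $|J|$. What remains is the recursion for $d-1$ waves, with $(w,p_1+p_2)$ in place of the first two.
\end{proof}

We call $Y$ \emph{simple} if $M$ is isomorphic to the coordinate ring of $Y$ near a general point.

\begin{theorem}\label{self}
Let $Y$ be a twisted, self-interacting branch of a consistent system, with $\dim X=k-1\geq2$. Then $Y$ is the closure of $C-C+H$ for an irreducible curve $C$ and a linear space $H$ of dimension $k-3$.

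Suppose also that $k=3$ and that $Y$ is simple. Write $p_i=\gamma(\lambda_i)-\gamma(\mu_i)$, where $\gamma(\lambda)\in C$ and any non-constant rational function $\lambda$ on $C$ is used as local coordinate. Then the polarisation can be normalised by a rational function on $C\times C$ so that, for all $d\geq2$,
\begin{equation}\label{KPres}
G_d(\lambda_1,\mu_1;\lambda_2,\mu_2;\lambda_3,\mu_3;\ldots)=\frac{G_{d-1}(\lambda_1,\mu_2;\lambda_3,\mu_3;\ldots)}{\lambda_2-\mu_1}+O(1)
\end{equation}
as $\gamma(\lambda_2)\to\gamma(\mu_1)$.
\end{theorem}

\begin{proof}
By assumption, $G_2(w,p_1+p_2;w_3,p_3)$ has a pole along an irreducible divisor $\Upsilon\subset Z\times Y$ that dominates $Z$ and on which $p_1+p_2+p_3\in Y$. Put $s=p_1+p_2$. On $\Upsilon$, the pair $(s,p_3)$ ranges over a dense subset of a component $Z'$ of $P$ whose sums lie in $Y$. We shall show that $Z'$ is split.

We claim that $(p_1,p_3)\in P$ on $\Upsilon$ or $(p_2,p_3)\in P$ on $\Upsilon$. The function $G_3$ is regular outside $R_3$ and the three divisors $(p_i,p_{i'})\in P$. Since $R_3$ has codimension at least two in the smooth variety $U^3$, only those divisors can carry poles. If the claim were false, $f^jG_3$ would be regular near a general point of $\Upsilon$. By Lemma \ref{residue}, however, its restriction to $Z\times Y$ has a pole along $\Upsilon$. This proves the claim, and by symmetry we may assume that $(p_1,p_3)\in P$.

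We now work near a general point of $\Upsilon$, where $\Upsilon$ is the fibre product of $Z$ and $Z'$ over the variable $s$. Consider the hypersurfaces
\[
\Sigma_s=\{p_1:(p_1,s-p_1)\in Z\},\qquad Z'_s=\{p_3:(s,p_3)\in Z'\}
\]
in $Y$. The closure $P'$ of the image of $\Upsilon$ under $(p_1,p_3)$ contains $\Sigma_s\times Z'_s$ and dominates the second factor. So it has dimension $2n-1$ and is a component of $P$. By Proposition \ref{geom}(a), its fibres through the general point $(p_1,p_3)$ are smooth hypersurfaces. They must be $\Sigma_s$ and $Z'_s$. It follows that the fibre of $P'$ over $p_1$ does not change as $p_1$ moves in $\Sigma_s$.

Let the point of $\Upsilon$ move with $p_3$ fixed. Then $p_1$ stays in the fibre of $P'$ over $p_3$, so the hypersurface $Z'_s$ does not change. Meanwhile $s$ sweeps out the fibre of $Z'$ over $p_3$. Thus $Z'$ contains the product of its two fibres, and is split. Proposition \ref{geom}(b) and (c) give the first statement.

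Now let $k=3$ and let $Y$ be simple. By the same proposition, $Z'$ is given by $\lambda_2=\mu_1$. We have
\[
p_1+p_2=\big(\gamma(\lambda_1)-\gamma(\mu_2)\big)+\big(\gamma(\lambda_2)-\gamma(\mu_1)\big).
\]
As $Y$ is not planar, three general tangent vectors of $C$ are independent. So $p_1+p_2$ leaves $Y$ to first order in $\lambda_2-\mu_1$. Since $Y$ is simple, there is an $h\in\Ann M$ for which $h(p_1+p_2)$ has a simple zero along $\lambda_2=\mu_1$. By \eqref{recursion}, $h(p_1+p_2)G_2$ is regular there, and so the pole of $G_2$ is simple.

Fix a rational polarisation $G_1(\lambda,\mu)$, and write the value of $(\lambda_2-\mu_1)G_2$ at $\lambda_2=\mu_1=b$ as $\rho(\lambda_1,b,\mu_2)G_1(\lambda_1,\mu_2)$, with $\rho\neq0$. Consider three waves with parameters $(\lambda,b)$, $(b,c)$, $(c,\mu)$, for general $\lambda,b,c,\mu$. The first and third form a general pair. Hence $(\lambda_2-\mu_1)(\lambda_3-\mu_2)G_3$ is regular near this point. Computing its value by Lemma \ref{residue} in the two possible orders gives
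\[
\rho(\lambda,b,c)\,\rho(\lambda,c,\mu)=\rho(b,c,\mu)\,\rho(\lambda,b,\mu).
\]
We fix a general $\mu$ and put $g(\lambda,b)=\rho(\lambda,b,\mu)$. Then $\rho(\lambda,b,c)=g(\lambda,b)g(b,c)/g(\lambda,c)$, and replacing $G_1$ by $G_1/g$ makes $\rho=1$. Lemma \ref{residue} now gives \eqref{KPres}.
\end{proof}

For a single field with an irreducible dispersion relation, this removes case (iv) from Theorem \ref{main}.

\begin{corollary}\label{scalar}
Consider a consistent $k$-dimensional system for one field, with $k\geq3$, whose linearised equations generate a prime ideal of $S$. If the system is not linearisable, then $X$ is planar, ruled, or the closure of $C-C+H$.
\end{corollary}

\begin{proof}
Suppose that $X$ is twisted, and let $U$ be its smooth part. If $G_2$ has a pole in $U^2$, then $X$ is self-interacting and Theorem \ref{self} applies.

Otherwise $G_2$ is regular outside $R_2\setminus U^2$. This set has codimension at least two, because every divisor in $R_2$ dominates both factors. Since $X^2$ is Cohen--Macaulay, $G_2$ is regular on all of $X^2$. It is therefore the symbol of a quadratic differential polynomial $-\Phi$, and \eqref{recursion} says that $F_2-a(\partial)\Phi\in I$. So $F_2$ can be removed as in Lemma \ref{remove}. That lemma then removes all higher terms, and the system is linearisable.
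\end{proof}

The following examples show that each of the cases (i), (ii) and (iii) occurs for a multiform.

\subsection{Trivial flows}

For any autonomous Lagrangian $\mathscr L$ in $k$ variables there is a multiform \eqref{AB} with $A=\E(\mathscr L)$ and $B=u_{x_{k+1}}$ \cite{SNC}. Its dispersion variety lies in the hyperplane $\xi_{k+1}=0$. This is the planar case, in which the equation $A=0$ is not restricted.

\subsection{The KP multiform}

The 3-form of \cite{SNC} satisfies \eqref{AB}, up to an overall sign, with
\begin{align*}
A&=v_{x_1x_3}-v_{x_2x_2}+v_{4x_1}+3v_{x_1x_1}^2,\\
B&=v_{x_1x_1x_4}+4v_{4x_1x_2}-\tfrac43v_{3x_2}+8v_{3x_1}v_{x_1x_2}+16v_{x_1x_1}v_{x_1x_1x_2},
\end{align*}
where $v_{3x_1}$ stands for $v_{x_1x_1x_1}$, and so on. The dispersion variety consists of the plane $\xi_1=\xi_2=0$ and a simple twisted branch. The latter is the closure of $C-C$ for the curve
\[
\gamma(\lambda)=\big(\lambda,\ i\sqrt3\,\lambda^2,\ -4\lambda^3,\ -8i\sqrt3\,\lambda^4\big).
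\]
By Proposition \ref{closure}, the system is consistent and 3-dimensional. With $G_1=2/(\mu-\lambda)$, equation \eqref{recursion} gives
\[
G_2=\frac{2}{(\mu_2-\lambda_1)(\lambda_2-\mu_1)} .
\]
So this branch is self-interacting, and \eqref{KPres} holds with this normalisation. The $G_d$ are the multilinear coefficients of the soliton solutions $v=2\log\tau$. By Theorem \ref{self}, every simple, twisted, self-interacting branch with $k=3$ obeys the same recursion.

\subsection{Self-dual Yang--Mills multiforms}\label{sdym}

Let $K$, $\phi$ and $\psi$ take values in $\mathfrak{sl}_2$ and depend on $y_1,y_2,y_3,z_1,z_2,z_3$. Put $\nabla_i=\D_{z_i}+[K_{y_i},\,\cdot\,]$ and
\[
A_1=K_{z_2y_3}-K_{z_3y_2}+[K_{y_2},K_{y_3}],\qquad B_i=\phi_{y_i}+\nabla_i\psi ,
\]
with $A_2$ and $A_3$ obtained by cyclic permutation. Each equation $A_i=0$ is a self-dual Yang--Mills equation in potential form, and together they belong to the hierarchy described in \cite{MW}. The fields $\phi$ and $\psi$ are multipliers, as in the action of Chalmers and Siegel \cite{CS}.

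Antisymmetry gives $\sum_i\D_{y_i}A_i=0$, and the Bianchi identity for $\nabla$ gives $\sum_i\nabla_iA_i=0$. Therefore
\begin{equation}\label{ym}
\sum_{i=1}^3\Big(\D_{y_i}\tr(\phi A_i)+\D_{z_i}\tr(\psi A_i)\Big)=\sum_{i=1}^3\tr(A_iB_i).
\end{equation}
With $\Omega$ the volume form, it follows that the 5-form
\[
\mathsf L=\sum_{i=1}^3\Big(\tr(\phi A_i)\,\iota_{\partial_{y_i}}\Omega+\tr(\psi A_i)\,\iota_{\partial_{z_i}}\Omega\Big)
\]
satisfies \eqref{AB}.

Let $\eta,\zeta\in\C^3$ be dual to $y,z$. The dispersion variety is $\eta\times\zeta=0$. It has codimension two, so Proposition \ref{closure} applies. It is not planar, and it is ruled by the spaces $\zeta=\lambda\eta$. For two waves of $K$ with parameters $\lambda_1$ and $\lambda_2$, equation \eqref{recursion} gives
\[
G_2=\frac{[w_1,w_2]}{\lambda_2-\lambda_1},
\]
so the system is not linearisable.

Identity \eqref{ym} uses only the commutativity of the total derivatives. We may therefore take $z_1$ and $y_2$ to be the same variable, which gives a 4-form in five dimensions. Identifying $z_2$ with $y_3$ as well gives a 3-form in four dimensions. The dispersion varieties are the cones over the cubic scroll and the twisted cubic, and the same conclusions hold.

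\section{Conclusion}

For $k\geq3$, consistency with non-trivial additional flows leaves little room for nonlinearity. With three additional flows on every branch, or one on a self-interacting branch, it forces one of the dispersion relations \eqref{twoforms}. These are the two shapes familiar from KP theory and from twistor theory.

Several questions remain open. We do not know whether case (iv) of Theorem \ref{main} is ever needed; by Theorem \ref{self}, it is not needed for a self-interacting branch. We have not classified the interactions on ruled branches, or those between a planar branch and other branches. We have obtained the spectral curve and the recursion \eqref{KPres}, but we have not constructed a Lax pair from them. Finally, the convergence of the linearising substitutions, and the extension to non-autonomous systems, require further work.

\appendix

\section{The geometry of resonances}\label{app}

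In this appendix we prove Proposition \ref{geom}. For surfaces, part (b) is a statement about abelian relations of three-webs of curves, a subject treated in \cite{BB,BF}; we include a proof of that case too.

The second fundamental form of a complex submanifold of $\C^N$, at a point with tangent space $T$, is a symmetric map $\II:T\times T\to\C^N/T$. For the graph of a function $f$ it is the Hessian $f''$. Two directions are \emph{conjugate} if $\II$ vanishes on the pair. We use the classical fact that, near a general point, the leaves of $\ker\II$ are open subsets of affine spaces \cite{GH}. The next two lemmas are of a kind familiar from the same reference.

\begin{lemma}\label{sum}
Let $\Delta,\Delta'\subset\C^N$ be connected submanifolds of dimension $e\geq1$, neither of them open in an affine subspace. Suppose that $\dim(T_p\Delta+T_q\Delta')\leq e+1$ for all $p,q$. Then the tangent spaces of both all lie in a fixed space of dimension $e+1$, or all contain a fixed space of dimension $e-1$.
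\end{lemma}

\begin{proof}
For general $p,q$, the spaces $K=T_p\Delta\cap T_q\Delta'$ and $W=T_p\Delta+T_q\Delta'$ have dimensions $e-1$ and $e+1$. The tangent spaces of $\Delta'$ have an intersection of dimension at most $e-1$ and a sum of dimension at least $e+1$. So if $K$ or $W$ is independent of $q$, it is constant and we are done.

Otherwise we fix a general $p$ and write $T=T_p\Delta$. A section of $K$ stays in $T_q\Delta'$ when it is differentiated with respect to $p$, so $\II(T,K)\subset W/T$. Three general points $q$ give distinct hyperplanes $K_1,K_2,K_3\subset T$ and distinct lines $W_i/T$. Hence $\II(K_i,K_j)=0$ for $i\neq j$. Any two of the $K_i$ span $T$, so $\II=0$. This contradicts the assumption on $\Delta$.
\end{proof}

\begin{lemma}\label{second}
Let $Y$ be twisted. The following hold at a general point.
\begin{enumerate}
\item[(a)] If $\dim Y=2$, there is at most one unordered pair of conjugate directions.
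\item[(b)] If all the forms $\nu\cdot\II$ with $\nu\in T^\perp$ have rank at most two, then $\ker\II$ has codimension two and is the kernel of a general one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $Y$ locally as the graph of $f$. As $Y$ is not ruled, $\ker\II$ has codimension at least two.

(a) Suppose that $f''=Q\,r$ for a scalar form $Q$ and a vector $r$. Then $Q$ is non-degenerate. The symmetry of $f'''$ gives $Q(v_2,v_3)\partial_{v_1}r\equiv Q(v_1,v_3)\partial_{v_2}r$ modulo $r$. So $r$ has constant direction and $Y$ is planar, which is excluded. Hence $\II$ has rank at least two on the three-dimensional space $\Sym^2T$, and (a) follows.

(b) By Bertini's theorem, a linear space of reducible quadratic forms either consists of polynomials in two linear forms or has a common linear factor. In the first case we are done. Otherwise
\[
f''(v_1,v_2)=\theta(v_1)\beta(v_2)+\theta(v_2)\beta(v_1),
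\]
where $\theta$ is a 1-form and the vector-valued 1-form $\beta$ has rank at least two on $V=\ker\theta$. For sections of $V$, put $\chi(v_1,v_2)=\theta(\partial_{v_1}v_2)$. Differentiating $f''(v_2,v_3)=0$ gives
\[
-f'''(v_1,v_2,v_3)=\chi(v_1,v_2)\beta(v_3)+\chi(v_1,v_3)\beta(v_2).
\]
We compare $f'''(v_1,v_2,v_1)$ with $f'''(v_2,v_1,v_1)$, where $\beta(v_1)$ and $\beta(v_2)$ are independent. This yields $\chi(v_1,v_1)=0$ and $\chi(v_1,v_2)=2\chi(v_2,v_1)$, so $\chi=0$. Thus $V$ is tangent to a family of affine hyperplanes on which $f$ is affine. Then $Y$ is ruled, which is excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
We write $T_i$ and $\II_i$ for the tangent space and second fundamental form of $X_i$ at $p_i$.

\smallskip\noindent\emph{Part (a).}
By Lemma \ref{sum}, $\dim(T_i+T_j)\geq n+2$ at a general point of $X_i\times X_j$. Let $Z\subset R$ be irreducible, of codimension at most one in the product. Suppose that $Z$ dominates some $X_i\times X_j$. At a general point, its tangent space meets $T_i\oplus T_j$ in codimension at most one. The sum map then has rank at least $n+1$ on $Z$, which is impossible. So $Z$ is a divisor, and it is pulled back from $X_i\times X_j$ for every pair $i\neq j$. This cannot happen if $d\geq3$.

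Let $d=2$. If $p_1(Z)$ has dimension less than $n$, then $Z=\Delta\times X_2$ for a divisor $\Delta$. The translates $p+X_2$ with $p\in\Delta$ are components of the given variety, so they all coincide. Then $\dim H(X_2)\geq n-1$, which is excluded. The same argument applies to $p_2$. If $p_3(Z)$ has dimension less than $n$, then it has dimension $n-1$ and $-p_3-X_1=X_2$ for its general points. Again $\dim H(X_2)\geq n-1$.

\smallskip
From now on the three indices play symmetric roles, and we work near a general point of $Z$.

\smallskip\noindent\emph{Part (b), the split case.}
We may assume that $Z\subset X_1\times X_2$ is locally the union of a one-parameter family of products $\Delta_b\times\Delta'_b$ of hypersurfaces. They are not affine, since $X_1$ and $X_2$ are not ruled. We have $\Delta_b+\Delta'_b\subset-X_3$, so Lemma \ref{sum} applies with $e=n-1$, and $\Delta_b+\Delta'_b$ contains an open subset of $-X_3$. As $X_3$ is not an affine space, the tangent spaces of $\Delta_b$ and $\Delta'_b$ contain a fixed space $H$ of dimension $n-2$. Then $H=H(X_3)$, so $H$ is independent of $b$, and it also equals $H(X_1)$ and $H(X_2)$. We divide by $H$ and assume that $n=2$ and $H(X_i)=0$.

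For each $b$, the translates of $\Delta_b$ and $\Delta'_b$ form a net of conjugate curves on $-X_3$. By Lemma \ref{second}(a), this net does not depend on $b$. The curves are algebraic, being fibres of $Z$. Their closures are therefore translates $\Gamma+c(b)$ and $\Gamma'+c'(b)$ of fixed irreducible curves, and we may take $\Gamma+\Gamma'$ to be dense in $-X_3$. Then $c+c'\in H(X_3)=0$.

The point $c(b)$ is not constant, because $Z$ dominates $X_1$. It lies in the algebraic set $\{c:\Gamma+c\subset X_1\}$. This set has dimension at most one, since otherwise $\Gamma-\Gamma\subset H(X_1)$. We take $C_1=-\Gamma'$ and $C_2=\Gamma$, and let $C_3$ be the closure of $\{-c(b)\}$.

\smallskip\noindent\emph{Part (c).}
Here $C_2-C_3$, $C_3-C_1$ and $C_2-C_1$ are dense in the same twisted surface. By Lemma \ref{second}(a), that surface determines its two generating curves up to order and translation. So the three curves are translates of one another. The translations preserve the surface, and are therefore zero.

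\smallskip\noindent\emph{Part (b), the non-split case: reduction to surfaces.}
Since $Z$ is not split, it has the following property:
\begin{center}
$(*)$\quad a map on $Z$ that is locally a function of $p_i$, and also of $p_j$ for some $j\neq i$, is constant.
\end{center}
In particular the $T_i$ are distinct. The tangent space of $Z$ has dimension $2n-1$ and lies in
\[
\{(v_1,v_2,v_3)\in T_1\oplus T_2\oplus T_3:v_1+v_2+v_3=0\}.
\]
It follows that $W=T_1+T_2+T_3$ has dimension $n+1$, and that the two spaces are equal. The space $W$ is not constant, because $X_1$ is not planar. By $(*)$ we may number the factors so that $W$ varies along the fibres of both $p_1$ and $p_2$.

For $\nu\in W^\perp$ put $Q_i=\nu\cdot\II_i$. Differentiating $p_1+p_2+p_3=0$ twice gives
\begin{equation}\label{quad}
Q_1(v_1,v_1')+Q_2(v_2,v_2')+Q_3(v_3,v_3')=0
\end{equation}
for all $v,v'$ tangent to $Z$. Taking $v_3=0$ and $v_2'=0$, we find that
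\begin{equation}\label{conj}
Q_1(T_1\cap T_2,\ T_1\cap T_3)=0,
\end{equation}
and similarly for the other indices. So each $Q_i$ has rank at most two.

Along a fibre of $p_1$, the hyperplanes $W^\perp\subset T_1^\perp$ move, so they fill a dense subset of $T_1^\perp$. The same holds for $p_2$. Hence Lemma \ref{second}(b) applies to $X_1$ and $X_2$. For a general point of $Z$ and general $\nu$, the forms $Q_1$ and $Q_2$ thus have kernels $K_i=\ker\II_i$ of codimension two.

The two hyperplanes in \eqref{conj} have non-zero, orthogonal images in the plane $T_1/K_1$. Both images are lines, so both hyperplanes contain $K_1$. For $\kappa\in K_1$ we may then take $v=(\kappa,-\kappa,0)$ in \eqref{quad}, which gives $\kappa\in K_2$. Thus $K_1=K_2$, and by $(*)$ this is a constant space $H$. It lies in all three $T_i$, so $H=H(X_i)$ for each $i$. We divide by $H$ and assume that $n=2$ and $H(X_i)=0$.

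\smallskip\noindent\emph{Part (b), the non-split case: surfaces.}
Suppose first that the three planes $T_i$ contain a common line, spanned by $g$. Let $\partial_1$ and $\partial_2$ be the vector fields on $Z$ with
\[
\partial_1p_1=\partial_2p_2=0,\qquad\partial_2p_1=-\partial_1p_2=g .
\]
As $Z$ is not split, they form a frame together with $\partial_0=[\partial_1,\partial_2]$. We have $\partial_0p_1=\partial_1g$ and $\partial_0p_2=\partial_2g$, so $W$ is spanned by $g$, $\partial_1g$ and $\partial_2g$. Moreover
\begin{align*}
[\partial_1,\partial_0]p_1&=\partial_1^2g, & [\partial_2,\partial_0]p_1&=2\partial_2\partial_1g-\partial_1\partial_2g,\\
[\partial_2,\partial_0]p_2&=\partial_2^2g, & [\partial_1,\partial_0]p_2&=2\partial_1\partial_2g-\partial_2\partial_1g .
\end{align*}
The left hand sides lie in $W$. Hence all $\partial_i\partial_jg$ with $i,j\in\{1,2\}$ lie in $W$, and $W$ is constant. This is a contradiction.

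So the lines $T_2\cap T_3$, $T_3\cap T_1$ and $T_1\cap T_2$ are spanned by independent vectors $e_1$, $e_2$ and $e_3$. Let $O_i\supset T_i$ be the space for which $O_i/T_i$ is spanned by the values of $\II_i$. It depends only on $p_i$ and has dimension at most five. Either two of the $O_i$ contain $W$ or two do not, and we may take these to be $O_1$ and $O_2$.

Suppose that neither contains $W$. By \eqref{conj}, $\II_1(e_2,e_3)$ lies in $(W\cap O_1)/T_1=0$. Lemma \ref{second}(a) shows that the line $\C e_3$ is locally a function of $p_1$. In the same way it is a function of $p_2$. By $(*)$ it is constant, contrary to $H(X_1)=0$.

So both contain $W$. We differentiate the inclusion $T_2\subset O_1$ along the fibre of $p_1$, where $p_2$ moves in the direction $e_1$. This gives $\II_2(e_1,T_2)\subset O_1/T_2$. Next we differentiate $e_3$ along the fibre of $p_3$, where $p_2$ moves in the direction $e_3$. The derivative lies in $O_1$, because $e_3\in T_1$. This gives $\II_2(e_3,e_3)\in O_1/T_2$. Hence $O_2\subset O_1$, and by symmetry $O_1=O_2$. By $(*)$ this space is constant, and it contains every $T_i$. The three surfaces therefore lie in affine spaces of dimension five, which is dimension $n+3$ before division by $H$.
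\end{proof}

\begin{thebibliography}{99}

\bibitem{LN} S. Lobb and F. W. Nijhoff. Lagrangian multiforms and multidimensional consistency. \emph{J. Phys. A} 42 (2009), 454013.

\bibitem{SV} Yu. B. Suris and M. Vermeeren. On the Lagrangian structure of integrable hierarchies. In \emph{Advances in Discrete Differential Geometry}, Springer, 2016. arXiv:1510.03724.

\bibitem{SNC} D. Sleigh, F. W. Nijhoff and V. Caudrelier. Variational symmetries and Lagrangian multiforms. \emph{Lett. Math. Phys.} 110 (2020), 805--826.

\bibitem{SNC2} D. Sleigh, F. W. Nijhoff and V. Caudrelier. Lagrangian multiforms for Kadomtsev--Petviashvili (KP) and the Gelfand--Dickey hierarchy. \emph{Int. Math. Res. Not.} (2023), 1420--1460.

\bibitem{Nij} F. W. Nijhoff. Lagrangian 3-form structure for the Darboux system and the KP hierarchy. \emph{Lett. Math. Phys.} 113 (2023), 27.

\bibitem{PV} M. Petrera and M. Vermeeren. Variational symmetries and pluri-Lagrangian structures for integrable hierarchies of PDEs. \emph{Eur. J. Math.} 7 (2021). arXiv:1906.04535.

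\bibitem{ZS1} V. E. Zakharov and E. I. Schulman. Degenerative dispersion laws, motion invariants and kinetic equations. \emph{Physica D} 1 (1980), 192--202.

\bibitem{ZS2} V. E. Zakharov and E. I. Schulman. On additional motion invariants of classical Hamiltonian wave systems. \emph{Physica D} 29 (1988), 283--320.

\bibitem{BB} W. Blaschke and G. Bol. \emph{Geometrie der Gewebe}. Springer, 1938.

\bibitem{Balk} A. M. Balk. A new invariant for Rossby wave systems. \emph{Phys. Lett. A} 155 (1991), 20--24.

\bibitem{BF} A. M. Balk and E. V. Ferapontov. Invariants of wave systems and web geometry. In \emph{Nonlinear Waves and Weak Turbulence}, Amer. Math. Soc. Transl. Ser. 2, vol. 182, 1998.

\bibitem{MN} A. V. Mikhailov and V. S. Novikov. Perturbative symmetry approach. \emph{J. Phys. A} 35 (2002), 4775--4790.

\bibitem{BC} P. Benincasa and F. Cachazo. Consistency conditions on the S-matrix of massless particles. arXiv:0705.4305.

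\bibitem{CK} D. M. J. Calderbank and B. Kruglikov. Integrability via geometry: dispersionless differential equations in three and four dimensions. \emph{Comm. Math. Phys.} 382 (2021), 1811--1841.

\bibitem{FK} E. V. Ferapontov and B. Kruglikov. Dispersionless integrable hierarchies and $GL(2,\mathbb R)$ geometry. \emph{Math. Proc. Cambridge Philos. Soc.} 170 (2021), 129--154.

\bibitem{Eis} D. Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem{FV} E. V. Ferapontov and M. Vermeeren. Lagrangian multiforms and dispersionless integrable systems. \emph{Lett. Math. Phys.} (2025). arXiv:2503.22615.

\bibitem{Olver} P. J. Olver. \emph{Applications of Lie Groups to Differential Equations}. Second edition, Springer, 1993.

\bibitem{MW} L. J. Mason and N. M. J. Woodhouse. \emph{Integrability, Self-Duality, and Twistor Theory}. Oxford University Press, 1996.

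\bibitem{CS} G. Chalmers and W. Siegel. Self-dual sector of QCD amplitudes. \emph{Phys. Rev. D} 54 (1996), 7628--7633.

\bibitem{GH} P. Griffiths and J. Harris. Algebraic geometry and local differential geometry. \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 355--452.

\end{thebibliography}

\end{document}
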